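\documentclass[aps,prd,amssymb,onecolumn]{revtex4}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Einstein boundary conditions and nonlinear well-posedness of the initial-boundary value problem for the Einstein-Christoffel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that three components of the normal projection of the Einstein tensor, completed by three algebraic conditions with free data, define a locally well-posed initial-boundary value problem for the nonlinear generalized Einstein-Christoffel equations with vanishing shift on a slab. The result holds for every member of the family and for data of any size, whether or not they satisfy the constraints. No Sobolev regularity is lost, and constraints that hold initially are preserved. The Einstein boundary conditions reduce to a wave equation on the boundary, and the algebraic conditions are chosen to make its waves slower than light. With the algebraic conditions considered previously, we find that regularity is lost already in the linearization around flat space.
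\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Numerical integrations of the Einstein equations commonly evolve the metric freely in a bounded region and impose the constraints at the initial time only. Such a scheme asks two things of its boundary conditions. They must keep constraint violations from entering the region. They must also make the evolution well posed, and this is needed off the constraint surface as well as on it, since computed data never satisfy the constraints exactly.

Frittelli and G\'omez proposed taking boundary conditions from the projection $G_{ab}e^b$ of the Einstein tensor along the normal to the boundary \cite{FG1}. In \cite{FG} they studied the Einstein-Christoffel (EC) formulation \cite{AY} with vanishing shift and a boundary at fixed $x$. They showed, for the principal terms, that $G^x_t=G^x_y=G^x_z=0$ fixes the incoming constraint fields in terms of the outgoing ones, and that three incoming fields of the main system remain free. Their conclusion that this set is well posed rests on the analysis of Calabrese and Sarbach \cite{CS}, which verifies a necessary condition in the linearization around flat space.

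The existing theorems for this formulation are also linear. Calabrese \textit{et al.} \cite{CPRST} obtained energy estimates around flat space for the generalized EC systems \cite{KST}, with the parameter restricted to $0<\eta<2$. Arnold and Tarfulea \cite{AT} treated the standard value $\eta=4$, again around flat space. Constraint-preserving conditions for the nonlinear equations were constructed and tested in \cite{ST,KLSBP}, without a proof of well-posedness. Nonlinear theorems are available for other formulations, notably a tetrad system \cite{FN}, the harmonic system \cite{KW,KRSW} and a system in the maximal gauge \cite{FS}; see \cite{LR} for a review and \cite{AA} for work on geometric boundary data. They do not cover the EC equations, for which we know of no nonlinear theorem.

In this article we prove such a theorem. The three Einstein boundary conditions, together with three suitable algebraic conditions, give a locally well-posed problem for the full EC equations, for every $\eta\neq0$ and without any assumption of small data or of satisfied constraints. We also prove that they preserve the constraints for every $\eta\neq0$, including the values for which the constraint system has no known symmetrizer.

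The starting point is the observation, due to \cite{CPRST} and in a related form to \cite{SW}, that conditions of this type contain an evolution system intrinsic to the boundary. In \cite{CPRST} its waves travel at speeds $1$ and $\sqrt{3/2}$. We show that such waves feed the interior and cost regularity. Coupling the free fields to static ones lowers both speeds to $\sqrt{1-\mu}$, where $0<\mu<1$ is a parameter. There is then an interior energy whose boundary flux cancels at leading order on any background.

Section~\ref{sec:2} sets up the equations. Section~\ref{sec:3} states the boundary conditions and the main theorem, and recasts the problem in second-order form. Constraint propagation is treated in Section~\ref{sec:4}. The main theorem is proved in Sections~\ref{sec:5} and \ref{sec:6}, and Section~\ref{sec:7} examines other choices of the algebraic conditions.

\section{Generalized EC formulation with vanishing shift}\label{sec:2}

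We work on $\Omega=[0,1]\times\mathbb T^2$, with coordinates $x^i=(x,y,z)$ and period $2\pi$ in $y$ and $z$. Capital indices run over $y,z$. The metric is
\begin{equation}\label{metric}
ds^2=-\alpha^2dt^2+\gamma_{ij}dx^idx^j,\qquad \alpha=Q\sqrt{\det\gamma},
\end{equation}
where $Q(t,x^i)>0$ is smooth and prescribed. Since $\gamma_{ij}$ is arbitrary, the faces $x=0,1$ need not be flat or totally geodesic. We write $\partial_0=\alpha^{-1}\partial_t$, $\partial^k=\gamma^{kl}\partial_l$ and $K_{ij}=-\frac12\partial_0\gamma_{ij}$. With $n^a$ the future unit normal to the slices, the Hamiltonian and momentum constraint quantities are
\[
\rho=G_{ab}n^an^b=\tfrac12(R+K^2-K_{ij}K^{ij}),\qquad
{\cal C}_i=-G_{ia}n^a=D^jK_{ij}-D_iK .
\]

Fix $\eta\neq0$, put $\kappa=(\eta-4)/(2\eta)$, and define
\begin{equation}\label{f0}
a_i=\tfrac12\gamma^{kl}(\partial_k\gamma_{li}-\partial_i\gamma_{kl}),\qquad
\mathring f_{kij}=\tfrac12\partial_k\gamma_{ij}-2\gamma_{k(i}a_{j)}-\kappa\gamma_{ij}a_k .
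\end{equation}
For any $f_{kij}=f_{kji}$ let $v_k[f]=f_{kl}{}^l-f^l{}_{lk}$. Then $v_k[\mathring f]=4a_k/\eta$, so (\ref{f0}) can be inverted for $\partial_k\gamma_{ij}$.

Let $\simeq$ denote equality up to a smooth function of $(t,x^i,\gamma,K,\mathring f)$. The $3+1$ decomposition with the lapse (\ref{metric}) gives
\begin{equation}\label{princ}
\partial_0a_i\simeq-{\cal C}_i,\qquad \rho\simeq\partial^ka_k,\qquad
{}^{(4)}\!R_{ij}\simeq-\partial_0K_{ij}-\tfrac12\partial^k\partial_k\gamma_{ij}+2\partial_{(i}a_{j)} .
\end{equation}
Consequently there are unique smooth functions $L_{ij}$ and $L_{kij}$ such that every metric (\ref{metric}) obeys the identities
\begin{subequations}\label{ident}
\begin{align}
{}^{(4)}\!R_{ij}+\kappa\gamma_{ij}\rho&=-\partial_0K_{ij}-\partial^k\mathring f_{kij}+L_{ij}(\gamma,K,\mathring f),\\
2\gamma_{k(i}{\cal C}_{j)}+\kappa\gamma_{ij}{\cal C}_k&=\partial_0\mathring f_{kij}+\partial_kK_{ij}-L_{kij}(\gamma,K,\mathring f).
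\end{align}
\end{subequations}
Here and below, explicit dependence on $(t,x^i)$ is suppressed. The generalized EC equations \cite{KST} for the independent variables $u=(\gamma,K,f)$ are
\begin{equation}\label{EC}
\partial_0\gamma_{ij}=-2K_{ij},\qquad
\partial_0K_{ij}+\partial^kf_{kij}=L_{ij}(u),\qquad
\partial_0f_{kij}+\partial_kK_{ij}=L_{kij}(u).
\end{equation}
The case $\eta=4$ is the system of \cite{AY,FG}. The constraints are $\rho=0$, ${\cal C}_i=0$ and
\[
Z_{kij}:=f_{kij}-\mathring f_{kij}=0 .
\]
Curvature quantities, including $\rho$ and ${\cal C}_i$, always refer to the metric (\ref{metric}) itself, also when $Z\neq0$.

\section{Boundary conditions for the EC formulation with vanishing shift}\label{sec:3}

We first write $G^x_t$ and $G^x_A$ in the EC variables with no $x$-derivatives. Define
\[
P^{kl}{}_j[f]=f^k{}_j{}^l-f^l{}_j{}^k+\delta^l_jw^k-\delta^k_jw^l,\qquad
w^k=\Big(1-\frac{3\eta}4\Big)v^k-f^k{}_l{}^l .
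\]
Note that $P^{kl}{}_j$ is antisymmetric in $k,l$. For $f=\mathring f$ one finds $w_k=\kappa a_k-\frac12\gamma^{ij}\partial_k\gamma_{ij}$, and hence $\partial_l\mathring f^x{}_A{}^l+\partial_Aw^x\simeq0$. By (\ref{princ}), (\ref{ident}) and $G^x_t=-\alpha{\cal C}^x$, there are therefore unique smooth functions $L_t,L_A$ for which
\begin{equation}\label{calG}
{\cal G}_t:=\frac\eta4\,\partial_tv^x+L_t(u),\qquad
{\cal G}_A:=-\partial_0K^x_A+\partial_BP^{xB}{}_A[f]+L_A(u)
\end{equation}
equal $G^x_t$ and $G^x_A$ whenever $f=\mathring f$. The Einstein boundary conditions are
\begin{equation}\label{EBC}
{\cal G}_t={\cal G}_y={\cal G}_z=0\qquad\text{on }\partial\Omega .
\end{equation}
For $\eta=4$ they are those of \cite{FG}. Around flat space they are the Neumann constraint conditions of \cite{CPRST}; compare \cite{CS}.

The system (\ref{EC}) has six incoming fields, so three more conditions are needed. Decompose
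\begin{equation}\label{21}
\gamma_{ij}dx^idx^j=N^2dx^2+q_{AB}(dx^A+b^Adx)(dx^B+b^Bdx).
\end{equation}
The unit normal to the surfaces of constant $x$ is $\partial_\nu=\nu^k\partial_k=N^{-1}(\partial_x-b^A\partial_A)$, and
\[
\gamma^{kl}\partial_k\partial_l=\nu^k\nu^l\partial_k\partial_l+q^{AB}\partial_A\partial_B .
\]
An index $\nu$ will denote contraction with $\nu^k$, and TF the trace-free part with respect to $q_{AB}$. For a constant $\mu$ we impose
\begin{equation}\label{SBC}
f_{\nu\nu\nu}+\tfrac12q^{AB}f_{\nu AB}=h_0,\qquad
\big[f_{\nu AB}-2\mu f_{(AB)\nu}-h_{AB}\big]^{\rm TF}=0\qquad\text{on }\partial\Omega ,
\end{equation}
where $h=(h_0,h_{AB})$ are free boundary data given for $0\le t\le1$, with $h_{AB}$ symmetric. The characteristic fields $K_{ij}\pm f_{\nu ij}$ cross the boundary and the $f_{Aij}$ are static. Thus (\ref{SBC}) gives three incoming fields in terms of outgoing fields, static fields and data.

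Equations (\ref{EC}) determine the Taylor series of $u$ at $t=0$ from the initial value $u_0$. We call smooth data $(u_0,h)$ \textit{compatible} if this series satisfies (\ref{EBC}) and (\ref{SBC}) to all orders. This is necessary for a smooth solution to exist. Put
\[
|u|_s=\|\gamma\|_{H^{s+1}(\Omega)}+\|K\|_{H^s(\Omega)}+\|f\|_{H^s(\Omega)} .
\]

\begin{theorem}\label{thm:1}
Let $\eta\neq0$, $0<\mu<1$ and $M>0$. There is a time $T\in(0,1]$, depending only on $\eta,\mu,Q,M$, with the following property. For all compatible data with
\[
|u_0|_5+\|\gamma_0^{-1}\|_{L^\infty}+\|h\|_{C^6}\le M,
\]
the problem (\ref{EC}), (\ref{EBC}), (\ref{SBC}) has a unique smooth solution on $[0,T]\times\Omega$. For each integer $s\ge5$, $\sup_t|u(t)|_s$ is bounded in terms of $M$, $|u_0|_s$ and $\|h\|_{C^{s+1}}$. Two such solutions satisfy
\begin{equation}\label{lip}
\sup_{0\le t\le T}|u(t)-u'(t)|_s\le C\big(|u_0-u_0'|_s+\|h-h'\|_{C^{s+1}}\big),
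\end{equation}
where $C$ depends on $M$ and on the norms $|\cdot|_{s+1}$ and $C^{s+2}$ of the two sets of data.
\end{theorem}

The constraints are not assumed in this theorem. We begin its proof by changing variables. Let $\chi_{kij}=\partial_k\gamma_{ij}-2f_{kij}$ and
\[
\Box=\alpha^{-2}\partial_t^2-\gamma^{kl}\partial_k\partial_l,\qquad
\Box_\mu=\alpha^{-2}\partial_t^2-(1-\mu)q^{AB}\partial_A\partial_B .
\]
Given the first of Eqs.~(\ref{EC}), the other two are equivalent to
\begin{equation}\label{second}
\partial_t\chi_{kij}=-2K_{ij}\partial_k\alpha-2\alpha L_{kij},\qquad
\Box\gamma_{ij}=-\partial^k\chi_{kij}+\ldots,
\end{equation}
where the dots stand for a function of $\gamma$, its first derivatives and $\chi_{kij}$. In place of $\gamma$ we use $\phi=(b^A,\psi)$, with $\psi=(N,q_{AB})$. This only adds terms quadratic in first derivatives to the wave equation.

Next define $\omega$ throughout $\Omega$ by $\partial_t\omega=-4L_t/\eta$, with $\omega=v^x$ at $t=0$. The condition ${\cal G}_t=0$ is then equivalent to $v^x=\omega$ on $\partial\Omega$. Extend $h$ to $\Omega$ by linear interpolation in $x$, and let $\chi$ denote the collection $(\chi_{kij},\omega,h)$.

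We write $\equiv$ for equality up to a smooth function of $(\phi,\chi)$. Put $\sigma_{AB}=(2N)^{-1}q_{BC}\partial_Ab^C$ and $\sigma=q^{AB}\sigma_{AB}$. From (\ref{21}),
\[
f_{\nu\nu\nu}\equiv\partial_\nu\ln N,\qquad f_{\nu AB}\equiv\tfrac12\partial_\nu q_{AB},\qquad f_{AB\nu}\equiv\sigma_{AB},
\]
while $Nv^x=q^{AB}(f_{\nu AB}-f_{AB\nu})$. Hence $v^x=\omega$ and (\ref{SBC}) together are equivalent to four conditions of the form
\begin{equation}\label{neu}
\partial_\nu\ln N\equiv-\tfrac12\sigma,\qquad
\tfrac12\partial_\nu q_{AB}\equiv2\mu\sigma_{(AB)}+(\tfrac12-\mu)q_{AB}\sigma .
\end{equation}

When these hold, we have $Nw^x\equiv-\frac12\sigma$ on the boundary. Raising the indices of $\sigma_{AB}$ with $q^{AB}$, we obtain
\[
NP^{xB}{}_A=q^{BC}(f_{\nu AC}-f_{CA\nu})+\delta^B_ANw^x
\equiv\mu\,(\sigma_A{}^B-\delta_A^B\sigma)-(1-\mu)\,\sigma^B{}_A .
\]
This relation may be differentiated along the boundary. The term in $\mu(\sigma_A{}^B-\delta^B_A\sigma)$ contributes no second derivatives to $\partial_BP^{xB}{}_A$, because $\partial_B(\partial_Ab^B-\delta^B_A\partial_Cb^C)=0$. Since $K^x_A=-(2N^2)^{-1}q_{AB}\partial_0b^B$, it follows that
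\[
{\cal G}_A=(2N^2)^{-1}q_{AB}\,\Box_\mu b^B+\ldots,
\]
where the dots are a function of $\phi$, $\chi$ and their first derivatives, with no time derivative of $\chi$.

The problem (\ref{EC}), (\ref{EBC}), (\ref{SBC}) is therefore equivalent to
\begin{subequations}\label{red}
\begin{align}
\Box\phi&={\cal F}(\phi,\partial\phi,\chi,\nabla\chi),&\partial_t\chi&={\cal H}(\phi,\partial\phi,\chi)&&\text{in }\Omega,\\
\Box_\mu b&={\cal B}(\phi,\partial\phi,\chi,\nabla\chi),&\partial_\nu\psi-\Lambda^A(\phi)\partial_Ab&={\cal J}(\phi,\chi)&&\text{on }\partial\Omega .
\end{align}
\end{subequations}
Here $\partial$ denotes spacetime derivatives and $\nabla$ spatial ones. The matrices $\Lambda^A$ are read off from (\ref{neu}), and the $h$-components of ${\cal H}$ are the given functions $\partial_th$. All the functions in (\ref{red}) are smooth and are defined throughout $\Omega$.

\section{Relation to constraint propagation}\label{sec:4}

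The next result uses only the Einstein boundary conditions.

\begin{theorem}\label{thm:2}
Let $\eta\neq0$, and let $u$ be a smooth solution of (\ref{EC}) and (\ref{EBC}) on $[0,T]\times\Omega$. There is a constant $C$, depending on $u$, such that
\[
\big(\|Z\|_{H^1}+\|\rho\|_{L^2}+\|{\cal C}_i\|_{H^1}\big)(t)\le C\big(\|Z\|_{H^2}+\|\rho\|_{H^1}+\|{\cal C}_i\|_{H^1}\big)(0).
\]
If the constraints hold initially, the metric (\ref{metric}) satisfies $G_{ab}=0$ on $[0,T]\times\Omega$.
\end{theorem}

That the momentum constraint obeys a wave equation around flat space was used in \cite{CS,AT}. We need the exact equations, and we obtain their lower-order terms from the Bianchi identity. Let $O(\cdot)$ denote an expression linear in its arguments, with smooth coefficients that depend on $u$. Comparing (\ref{EC}) with (\ref{ident}) gives
\begin{equation}\label{Zeq}
{}^{(4)}\!R_{ij}=\partial^kZ_{kij}-\kappa\gamma_{ij}\rho+O(Z),\qquad
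\partial_0Z_{kij}=-2\gamma_{k(i}{\cal C}_{j)}-\kappa\gamma_{ij}{\cal C}_k+O(Z).
\end{equation}
Taking traces of the second equation, we find
\begin{equation}\label{traces}
\partial_0v_k[Z]=\Big(1+\frac4\eta\Big){\cal C}_k+O(Z),\qquad
\partial_0P^{kl}{}_j[Z]=\Big(2-\frac{3\eta}4\Big)(\delta^l_j{\cal C}^k-\delta^k_j{\cal C}^l)+O(Z).
\end{equation}
By (\ref{calG}) and (\ref{traces}), the following hold everywhere in $\Omega$:
\begin{equation}\label{exact}
{\cal G}_t=\frac\eta4\,\alpha\,{\cal C}^x+O(Z),\qquad
{\cal G}_A=G^x_A+\partial_lP^{xl}{}_A[Z]+O(Z).
\end{equation}
These are the counterparts, with all lower-order terms accounted for, of the relations found in \cite{FG}.

In view of (\ref{exact}) we can choose fields
\[
m^k={\cal C}^k+O(Z),\qquad \Sigma^k{}_j=G^k_j+\partial_lP^{kl}{}_j[Z]+O(Z)
\]
such that $m^x=4{\cal G}_t/(\eta\alpha)$ and $\Sigma^x{}_A={\cal G}_A$. The boundary conditions become
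\begin{equation}\label{cbc}
m^x=0,\qquad\Sigma^x{}_A=0\qquad\text{on }\partial\Omega .
\end{equation}

Let $W=(Z,\nabla Z,\rho,m)$. The spatial components of the Einstein tensor are $G^k_j={}^{(4)}\!R^k_j+\delta^k_j(\rho-\gamma^{il}\,{}^{(4)}\!R_{il})$, so they and $\Sigma^k{}_j$ are $O(W)$ by (\ref{Zeq}). Since $\partial_k\partial_lP^{kl}{}_j=0$, the contracted Bianchi identity reads
\begin{equation}\label{bianchi}
\partial_0\rho=-\partial_km^k+O(W),\qquad
\gamma_{jk}\partial_0m^k=-\partial_k\Sigma^k{}_j+O(W).
\end{equation}
Equations (\ref{Zeq}) and (\ref{bianchi}) imply $\dot W=O(W,\nabla m,\dot m)$ and $\partial_0{}^{(4)}\!R_{ij}=-2\partial_{(i}m_{j)}+O(W)$. Combining this with (\ref{traces}), we get
\begin{equation}\label{Sigma}
\dot\Sigma^k{}_j=-\alpha\big[\gamma_{ji}\partial^km^i+c\,(\partial_jm^k-\delta^k_j\partial_lm^l)\big]+\Xi^k{}_j,
\end{equation}
where $c=3\eta/4-1$ and $\Xi=O(W)$.

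Differentiate the second of Eqs.~(\ref{bianchi}) in time, multiply by $\dot m^j$ and integrate over $\Omega$. The boundary term $\dot\Sigma^x{}_j\dot m^j$ vanishes by (\ref{cbc}). Insert (\ref{Sigma}) and integrate the term in $\Xi$ by parts in time. With ${\cal N}^2=\|W\|_{L^2}^2+\|\nabla m\|_{L^2}^2+\|\dot m\|_{L^2}^2$, the result is
\begin{equation}\label{cen}
\frac d{dt}\int_\Omega\Big\{\frac{|\dot m|^2}{2\alpha}+\frac\alpha2|\nabla m|^2
+\frac{c\alpha}2\big[\partial_jm^k\partial_km^j-(\partial_km^k)^2\big]-\Xi^k{}_j\partial_km^j\Big\}\,d^3x\le C{\cal N}^2,
\end{equation}
where the squared lengths are taken with $\gamma$.

The integrand need not be positive pointwise. However, the square bracket equals $\partial_k(m^j\partial_jm^k-m^k\partial_jm^j)$. Its flux through the boundary is $m^A\partial_Am^x-m^x\partial_Am^A$, which vanishes by (\ref{cbc}). The last two terms in (\ref{cen}) therefore integrate to at most $C\|W\|_{L^2}\|\nabla m\|_{L^2}$ in absolute value, whatever the value of $c$. Also $\|W(t)\|_{L^2}^2\le\|W(0)\|_{L^2}^2+C\int_0^t{\cal N}^2$. Hence
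\[
{\cal N}(t)^2\le C{\cal N}(0)^2+C\int_0^t{\cal N}^2 .
\]
Gronwall's inequality, with $\dot m(0)$ taken from (\ref{bianchi}), gives the stated estimate. If $W=0$, all the projections of $G_{ab}$ vanish. This proves Theorem~\ref{thm:2}.

Equations (\ref{Zeq}) and (\ref{bianchi}) also hold for the formal Taylor series at $t=0$. If $u_0$ satisfies the constraints, they force $W$, and with it ${\cal G}_t$ and ${\cal G}_A$, to vanish to all orders. Thus \textit{every} smooth solution of the constraints on $\Omega$ is admissible in Theorem~\ref{thm:1}. Compatibility restricts only the Taylor series of $h$ at $t=0$.

\section{Energy estimates}\label{sec:5}

From now on $0<\mu<1$, until Section~\ref{sec:7}. Let $\|w\|_r$ denote the sum of the $L^2(\Omega)$ norms, at a fixed time, of all spacetime derivatives of $w$ of order at most $r$. We shall use repeatedly that
\begin{equation}\label{ftc}
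\|w(t)\|_r^2\le2\|w(0)\|_r^2+2\int_0^t\|\dot w\|_r^2\qquad(t\le1),
\end{equation}
and that $H^{r_1}\cdot H^{r_2}\subset L^2$ for integers $r_1,r_2\ge0$ with $r_1+r_2\ge2$.

Consider the linear problem
\begin{equation}\label{lin}
\Box\phi=F\ \text{ in }\Omega,\qquad
\Box_\mu b=B,\quad\partial_\nu\psi-\Lambda^A\partial_Ab=J\ \text{ on }\partial\Omega .
\end{equation}
The coefficients are evaluated on a given smooth field $\bar\phi$, with metric $\bar\gamma$. The sources $F,B,J$ are smooth on all of $[0,T]\times\Omega$, with $T\le1$.

\begin{lemma}\label{lem:1}
Let $r\ge6$, and suppose that $\|\bar\phi\|_{r-1}+\|\bar\gamma^{-1}\|_{L^\infty}\le M$ on $[0,T]$. Every smooth solution of (\ref{lin}) satisfies
\begin{equation}\label{main}
\|\phi(t)\|_r^2\le C\,{\cal I}_r+C\int_0^t\Big(\|\phi\|_r^2+\|\bar\phi\|_r^2\|\phi\|_3^2+\|\dot F\|_{r-2}^2+\|\dot B\|_{r-2}^2+\|\dot J\|_{r-1}^2\Big),
\end{equation}
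where ${\cal I}_r=(\|\phi\|_r^2+\|F\|_{r-2}^2+\|B\|_{r-2}^2+\|J\|_{r-1}^2)(0)$ and $C$ depends only on $M,r,\mu,Q$.
\end{lemma}

The hypothesis bounds the coefficients in $C^3$. We first prove the third-order estimate
\begin{equation}\label{base}
\|\phi(t)\|_3^2\le C\,\Theta(t),\qquad\Theta(t)={\cal I}_3+\int_0^t{\cal S}^2,\qquad
{\cal S}=\|\phi\|_3+\|F\|_2+\|B\|_2+\|J\|_3 .
\end{equation}
By (\ref{ftc}) we already know that
\begin{equation}\label{low}
\|\phi\|_2^2+\|F\|_1^2+\|B\|_1^2+\|J\|_2^2\le C\Theta .
\end{equation}

\textit{The energy.} The use of derivatives of the solution as auxiliary unknowns follows the general strategy of \cite{KRSW}. Subtracting $(1-\mu)$ times the interior equation for $b$ from its boundary equation gives
\begin{equation}\label{key}
\mu\,\alpha^{-2}\partial_t^2b+(1-\mu)\,\nu^k\nu^l\partial_k\partial_lb=B-(1-\mu)F_b\qquad\text{on }\partial\Omega,
\end{equation}
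where $F_b$ is the $b$-component of $F$. Define
\[
V_1=\alpha^{-2}\partial_t^2b,\qquad
V_2=\alpha^{-1}\nu^k\partial_k\partial_tb,\qquad
V_3=\alpha^{-2}\partial_t^2\psi+\frac{1-\mu}\mu\,\Lambda^A\nu^k\partial_k\partial_Ab .
\]
Commuting derivatives through the wave equation shows that $\|\Box V_a\|_0\le C{\cal S}$. On $\partial\Omega$ we have
\begin{equation}\label{Vbc}
\partial_\nu V_1=\partial_0V_2+g_1,\qquad
(1-\mu)\partial_\nu V_2=-\mu\,\partial_0V_1+g_2,\qquad
\partial_\nu V_3=g_3 .
\end{equation}
The first relation is the commutation of two derivatives, and the second is $\partial_0$ applied to (\ref{key}). For the third, the boundary condition for $\psi$ shows that the third-order terms of $\partial_\nu V_3$ are
\[
\mu^{-1}\Lambda^A\partial_A\big[\mu\,\alpha^{-2}\partial_t^2b+(1-\mu)\nu^k\nu^l\partial_k\partial_lb\big],
\]
and these are eliminated by (\ref{key}).

Each $g_a$ is thus linear, with $C^1$ coefficients, in derivatives of $\phi$ and $J$ of order at most two and of $F$ and $B$ of order at most one. The same expressions define $g_a$ throughout $\Omega$, and
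\begin{equation}\label{gbound}
\|g_a\|_1\le C{\cal S},\qquad\|g_a\|_0^2\le C\Theta .
\end{equation}

Let $E[V]=\frac12\int_\Omega N(\alpha^{-2}\dot V\cdot\dot V+\gamma^{kl}\partial_kV\cdot\partial_lV)\,d^3x$, with the Euclidean product on components, and put
\[
{\cal E}=\mu E[V_1]+(1-\mu)E[V_2]+E[V_3].
\]
All three weights are positive because $0<\mu<1$. Since $N\gamma^{xk}=\nu^k$, the boundary flux of $E[V]$ is $\dot V\cdot\partial_\nu V$. By (\ref{Vbc}), the flux of ${\cal E}$ is
\[
\frac\mu\alpha\,\dot V_1\cdot\dot V_2-\frac\mu\alpha\,\dot V_2\cdot\dot V_1+\mu\,g_1\cdot\dot V_1+g_2\cdot\dot V_2+g_3\cdot\dot V_3 .
\]
The first two terms cancel. Each of the others can be converted into volume integrals:
\[
\Big[\int_{\mathbb T^2}g\cdot\dot V\Big]_{x=0}^{x=1}
=\frac d{dt}\int_\Omega g\cdot\partial_xV+\int_\Omega\big(\partial_xg\cdot\dot V-\dot g\cdot\partial_xV\big).
\]
The last integral is at most $C{\cal S}^2$ by (\ref{gbound}). Integrating in time gives ${\cal E}\le C\Theta+C\Theta^{1/2}{\cal E}^{1/2}$. Together with (\ref{low}), this yields
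\begin{equation}\label{Vest}
\|V_1\|_1^2+\|V_2\|_1^2+\|V_3\|_1^2\le C\Theta .
\end{equation}

\textit{The remaining third derivatives.} Call a quantity controlled if its square is at most $C\Theta$. By (\ref{Vest}) and (\ref{low}), $\|\partial_t^2b\|_1$ and $\|\partial_\nu\partial_tb\|_1$ are controlled. The time derivative of the wave equation then controls $q^{AB}\partial_A\partial_B\partial_tb$ in $L^2(\Omega)$. The elliptic estimate on each torus of constant $x$ gives $\partial_A\partial_B\partial_tb$, so $\|\partial_tb\|_2$ is controlled.

At a fixed time, the boundary equation for $b$ is elliptic on $\partial\Omega$. With the trace theorem it gives
\[
\|b\|_{H^{5/2}(\partial\Omega)}\le C\big(\|\partial_t^2b\|_{H^1}+\|B\|_{H^1}+\|b\|_{H^1}\big),
\]
where unmarked norms are over $\Omega$. The standard estimates for the Dirichlet and Neumann problems of $\gamma^{kl}\partial_k\partial_l$ now give
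\begin{subequations}\label{ell}
\begin{align}
\|b\|_{H^3}&\le C\big(\|\partial_t^2b\|_{H^1}+\|F\|_{H^1}+\|B\|_{H^1}+\|b\|_{H^2}\big),\label{ella}\\
\|\psi\|_{H^3}&\le C\big(\|\partial_t^2\psi\|_{H^1}+\|F\|_{H^1}+\|b\|_{H^3}+\|J\|_{H^2}+\|\psi\|_{H^2}\big).\label{ellb}
\end{align}
\end{subequations}
By (\ref{ella}), $\|b\|_3$ is controlled. The bound on $V_3$ then controls $\|\partial_t^2\psi\|_1$, and (\ref{ellb}) controls $\|\psi\|_{H^3}$. Finally, the $H^2$ Neumann estimate for the time-differentiated equations gives
\[
\|\partial_t\psi\|_{H^2}\le C\big(\|\partial_t^3\psi\|_{L^2}+\|\partial_tb\|_{H^2}+\|F\|_1+\|J\|_2+\|\phi\|_2\big).
\]
This proves (\ref{base}).

\textit{Higher derivatives.} Let $\partial^I$ be a derivative of order $r-3$ in $t,y,z$. Then $\partial^I\phi$ solves (\ref{lin}) with sources $\partial^IF+F'$, $\partial^IB+B'$ and $\partial^IJ+J'$, where the primed terms are commutators. Leibniz's rule and the product estimate give
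\begin{align*}
\|F'\|_1+\|B'\|_1+\|J'\|_2&\le C\|\phi\|_{r-1},\\
\|F'\|_2+\|B'\|_2+\|J'\|_3&\le C\big(\|\phi\|_r+\|\bar\phi\|_r\|\phi\|_3\big).
\end{align*}
Indeed, the coefficients are differentiated $r$ times only in $\|J'\|_3$, and there they multiply first derivatives of $\phi$.

If $\partial^I$ contains a time derivative, (\ref{base}) bounds $\|\partial^I\phi\|_3^2$ by the right-hand side of (\ref{main}). Suppose instead that $\partial^I$ is purely spatial, and apply (\ref{ell}) to $\partial^I\phi$. The term $\|\partial_t^2\partial^I\phi\|_{H^1}$ is covered by the previous case, since one spatial derivative in $\partial^I$ can be exchanged with a $\partial_t$. The other terms are at most
\[
C\big(\|F\|_{r-2}+\|B\|_{r-2}+\|J\|_{r-1}+\|\phi\|_{r-1}\big),
\]
and (\ref{ftc}) applies to these.

We have now bounded every derivative of order $r$ containing at most three $x$-derivatives. The rest follow by induction on the number of $x$-derivatives, on solving the wave equation for $\partial_x^2\phi$. Each step adds only $C(\|F\|_{r-2}+\|\phi\|_{r-1})$. This proves Lemma~\ref{lem:1}.

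\section{Existence and continuous dependence}\label{sec:6}

We use the following classical result \cite{Hor,Ikawa}. For a scalar wave operator with smooth coefficients on a smooth compact domain with timelike boundary, the Dirichlet problem and the conormal (Neumann) problem each have a unique smooth solution, provided the data are smooth and compatible to all orders at $t=0$.

Problem (\ref{lin}) is triangular. One first solves the Cauchy problem $\Box_\mu b=B$ on each face. This supplies Dirichlet data for $b$ in $\Omega$. The field $\psi$ then solves a conormal problem with data $\Lambda^A\partial_Ab+J$. Hence (\ref{lin}) has a smooth solution for all smooth compatible data.

For the nonlinear problem put $X_r=\|\phi\|_r+\|\chi\|_{r-1}$, with $r\ge6$. When $X_{r-1}$, $\gamma^{-1}$ and $\|h\|_{C^r}$ are bounded, the chain rule and the product estimate give
\begin{equation}\label{nl}
\begin{split}
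\|{\cal H}\|_{r-1}&\le C(1+X_r),\\
\|\partial_t{\cal F}\|_{r-2}+\|\partial_t{\cal B}\|_{r-2}+\|\partial_t{\cal J}\|_{r-1}&\le C\big(1+X_r+\|\partial_t\chi\|_{r-1}\big).
\end{split}
\end{equation}
The bounds are linear in the top norms because at most one factor in each term needs them. The second bound is the reason why (\ref{main}) was stated with time derivatives of the sources. A general derivative of $\nabla\chi$ of order $r-1$ is not controlled, but one containing $\partial_t$ is, through the equation for $\chi$.

By Borel's lemma, choose smooth $(\phi^0,\chi^0)$ having the Taylor series at $t=0$ determined by the data. Given $(\phi^n,\chi^n)$, let $\phi^{n+1}$ solve (\ref{lin}) with coefficients and sources evaluated on $(\phi^n,\chi^n)$. Let $\partial_t\chi^{n+1}={\cal H}(\phi^n,\partial\phi^n,\chi^n)$, and keep the initial data fixed. By induction all iterates have the same Taylor series at $t=0$, so each linear problem is compatible.

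Put $Y^n_r=1+\max_{j\le n}X^j_r$. Lemma~\ref{lem:1}, (\ref{ftc}) and (\ref{nl}) give
\begin{equation}\label{iter}
(X_r^{n+1})^2(t)\le C_r+C_r\int_0^t\Big[(Y_r^{n+1})^2+(Y_r^n)^2\|\phi^{n+1}\|_3^2\Big].
\end{equation}
Here $C_r$ depends on the data, on the starting iterate, and on bounds for $Y^n_{r-1}$ and the inverse metrics of the first $n$ iterates.

Take $r=6$, and suppose $Y_6^n\le M_1$ on $[0,T]$. Then $X_5^j$ and the metrics differ from their initial values by at most $CTM_1$. For small $T$, therefore, $C_6$ can be chosen independently of $M_1$. Fix $M_1$ large compared with $C_6^{1/2}$ and with $Y_6^0$. For $T$ small and independent of $n$, Gronwall's inequality in (\ref{iter}) gives $Y_6^{n+1}\le M_1$. Once this bound is known, (\ref{iter}) is linear in $(Y_r^{n+1})^2$ for $r>6$. Induction on $r$ then bounds every $Y_r^n$ on the same interval, uniformly in $n$.

The difference $\phi^{n+1}-\phi^n$ solves (\ref{lin}) with vanishing Taylor series at $t=0$. Its sources are the differences of ${\cal F},{\cal B},{\cal J}$, together with differences of the coefficients multiplying derivatives of $\phi^n$. Let $\delta_n=\|\phi^n-\phi^{n-1}\|_6+\|\chi^n-\chi^{n-1}\|_5$. Lemma~\ref{lem:1}, the uniform bounds and Gronwall's inequality give
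\[
\delta_{n+1}^2(t)\le C\int_0^t(\delta_n^2+\delta_{n-1}^2).
\]
Hence $\sum_n\sup_t\delta_n<\infty$. By interpolation the iterates converge in every norm to a smooth solution of (\ref{red}).

Now apply the same estimates to a solution itself, with $r=s+1$. No starting iterate is involved. The initial value of $X_r$ is bounded in terms of $|u_0|_s$, $\|\gamma_0^{-1}\|_{L^\infty}$ and $\|h\|_{C^{s+1}}$, because the evolution equations convert time derivatives into spatial ones. Thus $X_6$ and $\gamma^{-1}$ stay bounded up to a time $T$ that depends only on $\eta,\mu,Q,M$, for as long as the solution exists. Each $X_r$ then stays bounded in terms of the data, as stated in the theorem.

Suppose the solution ceased to exist before $T$. These bounds would extend it smoothly to the final time, where it would provide compatible data and could be continued. It therefore exists on $[0,T]$.

Finally, apply Lemma~\ref{lem:1} with $r=s+1$ to the difference of two solutions. The differences of the coefficients multiply derivatives of one solution, and these are bounded by its norm $X_{r+1}$. The term ${\cal I}_r$ is bounded by the square of the right-hand side of (\ref{lip}). Gronwall's inequality gives (\ref{lip}), and in particular uniqueness. This completes the proof of Theorem~\ref{thm:1}.

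\section{Stability considerations}\label{sec:7}

It is natural to ask whether (\ref{SBC}) could be replaced by the simpler conditions found in the literature. We linearize around flat space with $Q=1$, impose (\ref{EBC}), and set the boundary data to zero. For $0<\mu<1$ and $s\ge5$, Lemma~\ref{lem:1} gives
\begin{equation}\label{flat}
\sup_{0\le t\le T}|u(t)|_s\le C|u(0)|_s .
\end{equation}

\begin{theorem}\label{thm:3}
For every $\eta\neq0$, integer $s\ge0$ and $T>0$, the estimate (\ref{flat}) fails, even among solutions of the linearized constraints, if the Einstein boundary conditions are completed by any of the following:

(a) conditions (\ref{SBC}) with $\mu\notin(0,1)$;

(b) the Neumann conditions $f_{xxx}=[f_{xAB}]^{\rm TF}=0$ of \cite{CPRST};

(c) the vanishing of the three incoming fields left free in \cite{FG}, namely the $xx$ and trace-free $AB$ components of $K_{ij}+f_{xij}$ at $x=0$ and of $K_{ij}-f_{xij}$ at $x=1$.
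\end{theorem}

We first record a fact about the equation
\begin{equation}\label{KG}
p_{tt}-p_{xx}+p=0,\qquad x>0 .
\end{equation}
Suppose $p$ has smooth, compactly supported Cauchy data $(p_0,p_1)$ and boundary value $p(t,0)=e^{i\tau t}$, with $\tau\ge1$. Then $\|p(t)\|_{L^2}$ is unbounded.

To see this, note that otherwise the Laplace transform at $\zeta=\epsilon+i\tau$ would be $O(1/\epsilon)$ in $L^2$. This transform equals
\[
\epsilon^{-1}e^{-\lambda x}+(\lambda^2+A)^{-1}(\zeta p_0+p_1),\qquad\lambda=\sqrt{1+\zeta^2},
\]
where $A\ge0$ is $-\partial_x^2$ with the Dirichlet condition. The second term is $O(1/\epsilon)$ by the spectral theorem. The first has norm $\epsilon^{-1}(2\,{\rm Re}\,\lambda)^{-1/2}$, and ${\rm Re}\,\lambda\to0$ as $\epsilon\to0$ because $\tau\ge1$. This is a contradiction.

Next, let $e_{ij}$ be a metric perturbation on the half-space $x\ge0$ that satisfies the flat wave equation and has $a_i=0$. Then $K_{ij}=-\frac12\partial_te_{ij}$ and $f_{kij}=\frac12\partial_ke_{ij}$ solve the linearized EC equations. By (\ref{princ}) they also solve all the constraints, and so they satisfy (\ref{EBC}). We build such perturbations from solutions $p$ of (\ref{KG}). Components not listed are zero.

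For (a), take
\[
e_{xz}=p\,e^{iy},\qquad e_{yz}=ip_x\,e^{iy}.
\]
Conditions (\ref{SBC}) reduce to $p_{xx}=\mu p$ at $x=0$, that is, to $p_{tt}=(\mu-1)p$. Let $p$ have Dirichlet data $\theta(t)$, where $\theta=e^{i\sqrt{1-\mu}\,t}$ for $\mu\le0$, $\theta=t$ for $\mu=1$, and $\theta=e^{\sqrt{\mu-1}\,t}$ for $\mu>1$. Choose compactly supported Cauchy data that agree near $x=0$ with those of the exact solution $\theta(t)\cosh(\sqrt\mu\,x)$. Then $p$ is smooth and $\|p(t)\|_{H^1}$ is unbounded. This follows from the fact above for $\mu\le0$, and from the trace inequality for $\mu\ge1$. The solution with $\mu=0$ also satisfies (b).

For (c), take
\[
e_{xy}=ip_x\,e^{iy},\qquad e_{yy}=-(p+p_{xx})\,e^{iy},\qquad e_{zz}=p_{xx}\,e^{iy},
\]
and put $\tilde p=p_t-p_x$. The three conditions reduce to $\tilde p+2\tilde p_{xx}=0$ at $x=0$, that is, to $2\tilde p_{tt}+3\tilde p=0$. Solve (\ref{KG}) with the Sommerfeld condition $\tilde p(t,0)=e^{i\sqrt{3/2}\,t}$. Choose compactly supported Cauchy data that agree near $x=0$ with those of the appropriate multiple of $e^{i(\sqrt{3/2}\,t-x/\sqrt2)}$. Then $\tilde p$ solves (\ref{KG}), so $\|\tilde p(t)\|_{L^2}$ is unbounded. Moreover $\tilde p\,e^{iy}$ is twice the trace of $K_{ij}+f_{xij}$.

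In each case, rescale to $e_{ij}(nt,nx,ny)$ with $n$ a positive integer. We may assume $T<1$. For large $n$ the rescaled solution $u_n$ vanishes near $x=1$ for $t\le T$, so it solves the problem on $\Omega$. It satisfies $|u_n(0)|_s\le Cn^{s+1/2}$. Taking $y$-derivatives shows that $|u_n(t)|_s$ is at least a fixed positive multiple of $n^{s+1/2}\|p(nt)\|_{H^1}$ in cases (a) and (b), and of $n^{s+1/2}\|\tilde p(nt)\|_{L^2}$ in case (c). Letting $n\to\infty$, and passing to real or imaginary parts, contradicts (\ref{flat}). This proves Theorem~\ref{thm:3}.

There is no conflict with \cite{CS}, where only exponentially growing modes are excluded, as its authors emphasize. Nor is there a conflict with \cite{CPRST}, whose estimates involve a separate energy of the fields on the boundary. Theorem~\ref{thm:3} shows that in those settings interior norms alone do not suffice. The well-posedness claimed in \cite{FG} thus depends on how the three remaining incoming fields are treated, and the interval $0<\mu<1$ in Theorem~\ref{thm:1} cannot be enlarged.

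\section{Concluding remarks}\label{sec:8}

We have shown that the Einstein boundary conditions $G^x_t=G^x_y=G^x_z=0$, completed by (\ref{SBC}), make the nonlinear free evolution of every generalized EC system locally well posed. For constrained initial data the solution is a vacuum metric. Conversely, every smooth vacuum metric of the form (\ref{metric}) on the slab is obtained in this way for a short time, with $h$ read off from (\ref{SBC}).

Some limitations should be kept in mind. The shift vanishes, the domain is a slab, and no attempt has been made to lower the regularity $s\ge5$. The data $h$ depend on the coordinates, so we make no claim about geometric uniqueness. Finally, conditions (\ref{SBC}) allow waves to be injected, but they reflect outgoing waves. Whether an absorbing term can be added while keeping Theorem~\ref{thm:1} is not settled here. Such a term would destroy the triangular structure used in Section~\ref{sec:6}.

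\begin{thebibliography}{99}
\bibitem{FG1} S. Frittelli and R. G\'omez, Phys. Rev. D \textbf{68}, 044014 (2003).
\bibitem{FG} S. Frittelli and R. G\'omez, Phys. Rev. D \textbf{69}, 124020 (2004), gr-qc/0310064.
\bibitem{AY} A. Anderson and J. W. York, Phys. Rev. Lett. \textbf{82}, 4384 (1999).
\bibitem{CS} G. Calabrese and O. Sarbach, J. Math. Phys. \textbf{44}, 3888 (2003), gr-qc/0303040.
\bibitem{CPRST} G. Calabrese, J. Pullin, O. Reula, O. Sarbach and M. Tiglio, Commun. Math. Phys. \textbf{240}, 377 (2003), gr-qc/0209017.
\bibitem{KST} L. E. Kidder, M. A. Scheel and S. A. Teukolsky, Phys. Rev. D \textbf{64}, 064017 (2001).
\bibitem{AT} D. N. Arnold and N. Tarfulea, gr-qc/0611010.
\bibitem{ST} O. Sarbach and M. Tiglio, J. Hyperbolic Differ. Equ. \textbf{2}, 839 (2005), gr-qc/0412115.
\bibitem{KLSBP} L. E. Kidder, L. Lindblom, M. A. Scheel, L. T. Buchman and H. P. Pfeiffer, Phys. Rev. D \textbf{71}, 064020 (2005), gr-qc/0412116.
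\bibitem{FN} H. Friedrich and G. Nagy, Commun. Math. Phys. \textbf{201}, 619 (1999).
\bibitem{KW} H.-O. Kreiss and J. Winicour, Class. Quantum Grav. \textbf{23}, S405 (2006), gr-qc/0602051.
\bibitem{KRSW} H.-O. Kreiss, O. Reula, O. Sarbach and J. Winicour, Class. Quantum Grav. \textbf{24}, 5973 (2007), arXiv:0707.4188.
\bibitem{FS} G. Fournodavlos and J. Smulevici, arXiv:1912.07338.
\bibitem{LR} O. Sarbach and M. Tiglio, Living Rev. Relativ. \textbf{15}, 9 (2012), arXiv:1203.6443.
\bibitem{AA} Z. An and M. T. Anderson, arXiv:2503.12599, and the companion papers cited there.
\bibitem{SW} B. Szil\'agyi and J. Winicour, Phys. Rev. D \textbf{68}, 041501 (2003), gr-qc/0205044.
\bibitem{Hor} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III} (Springer, Berlin, 1985), Sec.~24.1.
\bibitem{Ikawa} M. Ikawa, Osaka J. Math. \textbf{6}, 339 (1969).
\end{thebibliography}

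\end{document}
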